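\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\iden}{\mathrm{Id}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
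\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\title{Mutual information in quadratic estimation problems\\ via fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Wee, and Fan compared the free energy of a Bayesian model with noisy
pairwise observations over a compact group to that of a model with linear
observations, with an error controlled by the metric entropy of the overlap
space. We give a short proof of their theorem, with absolute constant $1$. The
idea is to compute the moment of order $1+s$ of the likelihood ratio in place of
the free energy. For $0<s<1$ and an arbitrary prior, this moment obeys a replica
formula, and both halves of the formula follow from Kahane's convexity
inequality applied to one pair of covariance kernels. Group symmetry and Gaussian
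concentration are needed only to take $s$ small in the linear model. The proof
uses no Franz-Parisi potential, no Nishimori identity, and no perturbation of the
Hamiltonian.
\end{abstract}

\section{Introduction}

Replica formulas describe the information-theoretic limits of many low-rank
estimation problems, by reducing a model with quadratic observations to a family
of models with linear observations \cite{KXZ16,BDM16,LM19,BM19}. Motivated by
group synchronization and quadratic assignment, Yang, Wee, and Fan
\cite[Theorem 2.2]{YWF} proved a non-asymptotic reduction of this kind for a
Haar-uniform element $G_*$ of a compact group, observed through
\[\by_{ij}=\phi(G_*)_i\bullet\phi(G_*)_j+\text{Gaussian noise}
\qquad\text{for }1\le i<j\le N.\]
Their proof extends that of El Alaoui and Krzakala \cite{EK18}, which is the
shortest route to such formulas that we know of. It treats the two bounds on the
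free energy differently:
\begin{itemize}
\item The \emph{lower bound} interpolates between two Bayesian models and applies
the Nishimori identity.
\item The \emph{upper bound} splits the partition function according to the
overlap with the signal. Concentration of the restricted free energies, a maximal
inequality, and a symmetry argument reduce the problem to a single Franz-Parisi
potential. This is bounded by a second interpolation, and the result is compared
with the replica potential through a Kullback-Leibler inequality.
\end{itemize}
A third interpolation removes diagonal observations that were added at the outset.

Much of this work is caused by the logarithm. If $\Lambda$ is the likelihood ratio
against pure noise, then the free energy is $N^{-1}\E[\Lambda\log\Lambda]$, and
the expected logarithm of a sum cannot be bounded term by term. A power
$s\in(0,1)$ of a sum can be. We therefore study $\E\Lambda^{1+s}$, and make the
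following contributions:
\begin{enumerate}
\item We prove a replica formula for $\log\E\Lambda^{1+s}$, i.e.\ for the R\'enyi
divergence of order $1+s$, under an arbitrary prior. The lower bound is Kahane's
inequality for the convex function $x^{1+s}$. The upper bound is the same
inequality for the concave function $x^s$, followed by H\"older's inequality.
No concentration estimate is involved.
\item We deduce \cite[Theorem 2.2]{YWF} in full generality, with explicit
constants, by choosing $s$. The argument never restricts the overlap and needs no
concentration or symmetry property of the quadratic model. The missing diagonal
becomes an additive constant in a covariance inequality.
\item We show that the same estimates give the overlap concentration of
\cite[Corollary 2.3]{YWF}, so that this by-product of the Franz-Parisi method is
retained.
\end{enumerate}

Section \ref{sec:general} states the model and results, and Section
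\ref{sec:sync} specializes them to group synchronization. The main theorem is
proved in Appendices \ref{app:compare}--\ref{app:limit}. Apart from elementary
tools, the only result quoted without proof is Gaussian concentration for
Lipschitz functions.

\subsection{Further related literature}

\paragraph{Replica formulas.} Other proofs of the upper bound use spatial
coupling \cite{BDM16}, the Aizenman-Sims-Starr scheme \cite{LM19}, adaptive
interpolation \cite{BM19,Ree20}, or Hamilton-Jacobi equations \cite{CMX22}. The
works closest to ours are \cite{EK18,YWF}. From them we keep the linearization of
the signal term over a net of overlaps and the use of Gaussian concentration.
From \cite{YWF} we also keep the factorization of an overlap through its singular
value decomposition, and the use of Haar invariance to remove the dependence on
$G_*$. Our H\"older step is the R\'enyi counterpart of their Kullback-Leibler
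inequality. The kernel comparison rests on the same completion of a square as
Guerra's replica-symmetric bound \cite{Gue01} and the lower bound of \cite{KXZ16}.

\paragraph{Fractional moments.} The convexity inequality is due to Kahane
\cite{Kah85}; see also \cite[Section 3.6]{BP24}. Writing a moment of order $1+s$
as a moment of order $s$ under the size-biased law, and then using subadditivity,
is a standard device for multiplicative cascades and Gaussian multiplicative
chaos \cite{KP76,BP24}. For the Sherrington-Kirkpatrick model, Talagrand
\cite{Tal07} computed the exponential rate of every positive moment of the
partition function, the answer being replica-symmetric for orders above one. See
\cite{CGK26} for recent work on orders below one. We have not seen these ideas
used to prove the replica formula for the mutual information.

\section{General model and results}\label{sec:general}

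We work in the setting of \cite[Section 2]{YWF}. Let $\cH,\cK,\cL$ be
finite-dimensional real inner-product spaces, and let $B(\cH)$ denote the linear
operators on $\cH$. We drop subscripts from norms and inner products.

\begin{assumption}\label{ass}
\begin{enumerate}[(a)]
\item The map $\phi:\cG_N\to\cH^N$ is continuous on a compact group $\cG_N$.
\item The maps $\bullet:\cH\times\cH\to\cK$ and $\otimes:\cH\times\cH\to\cL$ are
bilinear, and
$\langle\ba\bullet\bb,\ba'\bullet\bb'\rangle=\langle\ba\otimes\ba',\bb\otimes\bb'\rangle$
for all $\ba,\bb,\ba',\bb'\in\cH$.
\item The map $\iota:\cL\to B(\cH)$ given by
$\langle\ba,\iota(\bbm)\bb\rangle=\langle\bbm,\ba\otimes\bb\rangle$ is injective.
Let $\cQ$ be the set of $\bq\in\cL$ with $\iota(\bq)$ symmetric
positive-semidefinite. For each $\bbm\in\cL$ there are
$|\bbm|,|\bbm^\top|\in\cQ$, both of norm $\|\bbm\|$, with
\[\iota(|\bbm|)=\big(\iota(\bbm)^\top\iota(\bbm)\big)^{1/2},\qquad
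\iota(|\bbm^\top|)=\big(\iota(\bbm)\iota(\bbm)^\top\big)^{1/2}.\]
\item The overlap $Q(G,G')=N^{-1}\sum_{i=1}^N\phi(G)_i\otimes\phi(G')_i$
satisfies $Q(G,G')=Q(G'^{-1}G,\iden)$.
\end{enumerate}
\end{assumption}

Let $G,G_*$ be independent with Haar law $\mu$, and write
$\bq^{1/2}=\iota(\bq)^{1/2}$ and $Q_0=Q(\iden,\iden)$. The observations $Y$ are
$\by_{ij}=\phi(G_*)_i\bullet\phi(G_*)_j+\sqrt N\,\bz_{ij}$ for $i<j$. Throughout,
$\bz_{ij},\bz_i,\bz$ are independent standard Gaussian vectors in the appropriate
spaces. The free energy and the replica potential at $\bq\in\cQ$ are
\begin{align*}
\cF_N&=\frac1N\,\E\log\E_G\exp\bigg(\frac1N\sum_{i<j}
\Big[\langle\phi(G)_i\bullet\phi(G)_j,\by_{ij}\rangle
-\frac12\|\phi(G)_i\bullet\phi(G)_j\|^2\Big]\bigg),\\
\Psi_N(\bq)&=-\frac14\|\bq\|^2-\frac12\langle\bq,Q_0\rangle
+\frac1N\,\E\log\E_G\exp\bigg(N\langle\bq,Q(G,G_*)\rangle
+\sum_{i=1}^N\langle\bq^{1/2}\phi(G)_i,\bz_i\rangle\bigg).
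\end{align*}
The errors are measured by
\[D=\sup_{G,G'}\|Q(G,G')\|,\qquad
K=\sup_{G,G'}\frac1N\sum_{i=1}^N\|\phi(G)_i\otimes\phi(G')_i\|^2,\]
and by the log-cardinality $L(\delta)$ of a smallest $\delta$-cover of the image
of $Q$. The following is \cite[Theorem 2.2]{YWF}, whose unspecified absolute
constant can thus be taken to be $1$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $\epsilon>0$,
\[-\frac{K}{4N}\le\cF_N-\sup_{\bq\in\cQ}\Psi_N(\bq)
\le D\sqrt{\frac{L(\sqrt\epsilon)}{N}}+\frac{L(\sqrt\epsilon)}{N}
+\frac{K}{4N}+\frac\epsilon2.\]
\end{theorem}

The mutual information is
$N^{-1}I(G_*,Y)=\frac14\|Q_0\|^2-\cF_N+O(K/N)$, so this is equally a statement
about $I(G_*,Y)$.

\paragraph{Fractional moments.} For a continuous map $a$ from $\cG_N$ to a
Euclidean space and a finite positive measure $\nu\ne0$ on $\cG_N$, set
\[\Lambda_a^\nu(\by)=\int\exp\Big(\langle a(G),\by\rangle-\frac12\|a(G)\|^2\Big)
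\nu(\ud G),\qquad\Lambda_a=\Lambda_a^\mu.\]
When the argument is omitted, it is $\bz$. Since $\Lambda_a$ is the density of
$a(G_*)+\bz$ relative to the law of $\bz$,
\begin{equation}\label{eq:shift}
\E f\big(a(G_*)+\bz\big)=\E[\Lambda_a(\bz)f(\bz)].
\end{equation}
Let operators on $\cH$ act on $\cH^N$ coordinatewise. The quadratic and linear
models correspond to the maps
\[X(G)=N^{-1/2}\big(\phi(G)_i\bullet\phi(G)_j\big)_{i<j},\qquad
X_\bq(G)=\bq^{1/2}\phi(G),\]
and we abbreviate $\Lambda=\Lambda_X$ and $\Lambda_\bq=\Lambda_{X_\bq}$. For
$s\in(0,1)$, define
\[\cF_{N,s}=\frac1{sN}\log\E\Lambda^{1+s},\qquad
\Psi_{N,s}(\bq)=\frac1{sN}\log\E\Lambda_\bq^{1+s}-\frac{1+s}4\|\bq\|^2.\]
Theorem \ref{thm:main} will be a consequence of the following replica formula.

\begin{theorem}\label{thm:renyi}
Under Assumption \ref{ass}(a--c), for every $s\in(0,1)$ and $\epsilon>0$,
\[-\frac{(1+s)K}{4N}\le\cF_{N,s}-\sup_{\bq\in\cQ}\Psi_{N,s}(\bq)
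\le\frac{L(\sqrt\epsilon)}{sN}+\frac{K}{4N}+\frac\epsilon2.\]
The same holds when $\mu$ is any probability measure on any compact space $\cG_N$.
\end{theorem}

Under the group symmetry (d), passing from $\Psi_{N,s}$ to $\Psi_N$ costs at most
$sD^2/4$. Balancing this against $L(\sqrt\epsilon)/(sN)$ produces the error term
of Theorem \ref{thm:main}.

\paragraph{Overlap concentration.} For each $\bbm\in\cL$, fix a singular value
decomposition $\iota(\bbm)=U\Sigma V^\top$ and put
\begin{equation}\label{eq:AB}
A=A_\bbm=\Sigma^{1/2}V^\top=V^\top|\bbm|^{1/2},\qquad
B=B_\bbm=\Sigma^{1/2}U^\top=U^\top|\bbm^\top|^{1/2}.
\end{equation}
Let $p_A$ be the law of $A\phi(G_*)+\bz$, and let $\cL_*(\epsilon)$ be the set of
$\bbm$ for which both $N^{-1}\KL(p_{A_\bbm}\|p_{B_\bbm})\le\epsilon$ and
$\Psi_N(|\bbm|)\ge\sup_\cQ\Psi_N-\epsilon$. The next statement is
\cite[Corollary 2.3]{YWF} with explicit constants. It is not needed for Theorem
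\ref{thm:main}.

\begin{proposition}\label{prop:overlap}
Suppose Assumption \ref{ass} holds, and
$\epsilon>20\big(D\sqrt{L(\sqrt\epsilon)/N}+(K+L(\sqrt\epsilon))/N\big)$. If $G$
is drawn from the posterior law given $Y$, then
\[\mathbb P\Big[\dist\big(Q(G,G_*),\cL_*(\epsilon)\big)^2>\epsilon\Big]
\le\exp\Big({-}\frac N{32}\min\Big(\epsilon,\frac{\epsilon^2}{D^2}\Big)\Big).\]
\end{proposition}

\section{Group synchronization}\label{sec:sync}

As an illustration, fix $\lambda>0$ and a compact group $\cG$ of orthogonal
$k\times k$ matrices. Take $\cG_N=\cG^N$,
$\phi(\bg_1,\dots,\bg_N)_i=\lambda^{1/4}\bg_i$, and $\cH=\cK=\cL=\R^{k\times k}$,
with $\ba\bullet\bb=\ba\bb^\top$ and $\ba\otimes\bb=\ba^\top\bb$. Then
$\iota(\bbm)\ba=\ba\bbm^\top$, and Assumption \ref{ass} holds with
$|\bbm|=(\bbm^\top\bbm)^{1/2}$ and $|\bbm^\top|=(\bbm\bbm^\top)^{1/2}$. Here
$K=D^2=\lambda k$ and $L(\delta)\le k^2\log(1+2D/\delta)$. The likelihood ratio
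$\Lambda_{\sqrt\lambda\bq}$ is a product of $N$ independent copies of
\[\ell_\bq=\E_\bg\exp\Big(\sqrt\lambda\tr\bz^\top\bg\,\bq^{1/2}
-\frac\lambda2\tr\bq\Big).\]
Theorems \ref{thm:main} and \ref{thm:renyi} with $\epsilon=1/N$ therefore give
\begin{align*}
\cF_N&=\sup_{\bq\succeq0}\Big\{\E[\ell_\bq\log\ell_\bq]
-\frac\lambda4\|\bq\|_F^2\Big\}+O\Big(\sqrt{\frac{\log N}N}\Big),\\
\cF_{N,s}&=\sup_{\bq\succeq0}\Big\{\frac1s\log\E\ell_\bq^{1+s}
-\frac{(1+s)\lambda}4\|\bq\|_F^2\Big\}+O\Big(\frac{\log N}{sN}\Big),
\end{align*}
with constants depending only on $k$ and $\lambda$. The first line is the
single-channel replica formula of \cite[Theorem 3.1(a)]{YWF}.

\begin{example}[$\Z/2\Z$-synchronization]
For $\cG=\{\pm1\}$ we have $\ell_q=e^{-\lambda q/2}\cosh(\sqrt{\lambda q}\,z)$,
and $\Lambda$ is the Sherrington-Kirkpatrick partition function at inverse
temperature $\sqrt\lambda$ divided by its mean. The second line is then the known
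replica-symmetric formula for its moments of order between $1$ and $2$
\cite{Tal07}.
\end{example}

\section{Conclusion}

We have obtained the comparison between quadratic and linear estimation problems
from a replica formula for R\'enyi divergences, valid for every prior. The only
thing required of the prior afterwards is that, in the linear model, the
divergence of order $1+s$ be close to the Kullback-Leibler divergence. For Haar
priors this is a direct consequence of Gaussian concentration. Checking the same
property for other structured priors would extend the formula to them.

\appendix

\section{Proofs for the general model}

We write $k_a(G,G')=\langle a(G),a(G')\rangle$ and $L=L(\sqrt\epsilon)$, and we
fix $s\in(0,1)$. All maps are bounded, so $|\log\Lambda_a^\nu(\by)|$ grows at most
linearly in $\|\by\|$. This justifies the differentiations and integrations by
parts below.

\subsection{Comparison of kernels}\label{app:compare}

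We use Kahane's inequality \cite{Kah85} for powers, and include its proof.

\begin{lemma}\label{lem:kahane}
If $k_b\le k_a+c$ pointwise for a constant $c$, then for every $\nu$ and every
$p>0$ with $p\ne1$,
\[\frac1{p(p-1)}\log\frac{\E(\Lambda_b^\nu)^p}{\E(\Lambda_a^\nu)^p}\le\frac c2.\]
\end{lemma}

\begin{proof}
With $\bz,\bz'$ independent, let $M_t=\int W_t\,\ud\nu$, where
\[W_t=\exp\Big(\sqrt{1-t}\,\langle a,\bz\rangle+\sqrt t\,\langle b,\bz'\rangle
-\frac{1-t}2\|a\|^2-\frac t2\|b\|^2\Big).\]
For $0<t<1$, Gaussian integration by parts gives
\begin{align*}
\frac{\ud}{\ud t}\E M_t^p
&=\frac p2\int\E\bigg[M_t^{p-1}W_t\Big(\frac{\langle b,\bz'\rangle}{\sqrt t}
-\frac{\langle a,\bz\rangle}{\sqrt{1-t}}-\|b\|^2+\|a\|^2\Big)\bigg]\ud\nu\\
&=\frac{p(p-1)}2\,\E\bigg[M_t^{p-2}\iint(k_b-k_a)(G,G')\,W_t(G)W_t(G')\,
\nu(\ud G)\nu(\ud G')\bigg],
\end{align*}
because the derivatives that fall on $W_t$ cancel the two squared norms. The
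double integral is at most $cM_t^2$. Hence
$\frac1{p(p-1)}\frac{\ud}{\ud t}\log\E M_t^p\le c/2$, and we integrate over $[0,1]$.
\end{proof}

We now compute the kernels. By Assumption \ref{ass}(b) and the definition of $\iota$,
\begin{gather}
k_X(G,G')=\frac N2\|Q(G,G')\|^2
-\frac1{2N}\sum_{i=1}^N\|\phi(G)_i\otimes\phi(G')_i\|^2,\label{eq:quad}\\
\langle B\phi(G),A\phi(G')\rangle=N\langle\bbm,Q(G,G')\rangle
\qquad\text{whenever }B^\top A=\iota(\bbm).\label{eq:lin}
\end{gather}
In particular $k_{X_\bq}=N\langle\bq,Q\rangle$. Since
$2\langle\bq,Q\rangle\le\|Q\|^2+\|\bq\|^2$, we obtain the only kernel comparison
that we need:
\begin{equation}\label{eq:key}
k_{X_\bq}\le k_X+\frac{N\|\bq\|^2+K}2\qquad\text{for every }\bq\in\cQ.
\end{equation}

\subsection{Lower bound}

Lemma \ref{lem:kahane} with $p=1+s$ and \eqref{eq:key} gives
$\E\Lambda_\bq^{1+s}\le e^{s(1+s)(N\|\bq\|^2+K)/4}\,\E\Lambda^{1+s}$. That is,
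\begin{equation}\label{eq:lower}
\Psi_{N,s}(\bq)\le\cF_{N,s}+\frac{(1+s)K}{4N}\qquad\text{for every }\bq\in\cQ,
\end{equation}
which is the lower bound of Theorem \ref{thm:renyi}.

\subsection{Upper bound via subadditivity}\label{app:upper}

By \eqref{eq:shift}, $\E\Lambda^{1+s}=\E\,\Lambda(X(G_*)+\bz)^s$. Fix $G_*$, and
let $\cM$ be a $\sqrt\epsilon$-cover of the image of $Q$ with $\log|\cM|=L$. For
each $G$, some $\bbm\in\cM$ has $\|Q(G,G_*)-\bbm\|^2\le\epsilon$, and then
\eqref{eq:quad} gives
\[k_X(G,G_*)\le\frac N2\|Q(G,G_*)\|^2
\le N\langle\bbm,Q(G,G_*)\rangle+\frac N2\big(\epsilon-\|\bbm\|^2\big).\]
The shift by $X(G_*)$ multiplies the integrand of $\Lambda$ by $e^{k_X(G,G_*)}$.
So, with $\nu_\bbm(\ud G)=e^{N\langle\bbm,Q(G,G_*)\rangle}\mu(\ud G)$,
\begin{equation}\label{eq:net}
\Lambda(X(G_*)+\bz)\le\sum_{\bbm\in\cM}e^{N(\epsilon-\|\bbm\|^2)/2}\,
\Lambda_X^{\nu_\bbm}(\bz).
\end{equation}

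Take $A=A_\bbm$ and $B=B_\bbm$ from \eqref{eq:AB}. Since $B^\top A=\iota(\bbm)$,
\eqref{eq:lin} shows that
$\Lambda_{B\phi}^{\nu_\bbm}(\bz)=\Lambda_{B\phi}(A\phi(G_*)+\bz)$. The kernel of
$B\phi$ is that of $X_{|\bbm^\top|}$, and $|\bbm^\top|$ has norm $\|\bbm\|$. Thus
\eqref{eq:key} and Lemma \ref{lem:kahane}, now with $p=s$ so that $p(p-1)<0$, give
\[\E_\bz\,\Lambda_X^{\nu_\bbm}(\bz)^s\le e^{s(1-s)(N\|\bbm\|^2+K)/4}\,
\E_\bz\,\Lambda_{B\phi}(A\phi(G_*)+\bz)^s.\]
Raise \eqref{eq:net} to the power $s$, use $(\sum x_j)^s\le\sum x_j^s$, and
average over $\bz$ and $G_*$. Applying \eqref{eq:shift} once more and noting
$-\frac s2+\frac{s(1-s)}4=-\frac{s(1+s)}4$, we get
\begin{equation}\label{eq:sum}
\E\Lambda^{1+s}\le e^{sN\epsilon/2+sK/4}\sum_{\bbm\in\cM}
e^{-s(1+s)N\|\bbm\|^2/4}\,\E\big[\Lambda_{A_\bbm\phi}\Lambda_{B_\bbm\phi}^s\big].
\end{equation}
By \eqref{eq:AB} and the rotational invariance of $\bz$, the variables
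$\Lambda_{A\phi}$ and $\Lambda_{B\phi}$ have the same laws as $\Lambda_{|\bbm|}$
and $\Lambda_{|\bbm^\top|}$ respectively. H\"older's inequality then yields
\[\E\big[\Lambda_{A\phi}\Lambda_{B\phi}^s\big]
\le\big(\E\Lambda_{|\bbm|}^{1+s}\big)^{\frac1{1+s}}
\big(\E\Lambda_{|\bbm^\top|}^{1+s}\big)^{\frac s{1+s}}
\le\max_{\bq\in\{|\bbm|,|\bbm^\top|\}}\E\Lambda_\bq^{1+s}.\]
Both choices of $\bq$ have norm $\|\bbm\|$, so each of the $e^L$ summands in
\eqref{eq:sum} is at most $\exp(sN\sup_\cQ\Psi_{N,s})$. This is the upper bound of
Theorem \ref{thm:renyi}. The group structure has not been used, so the proof of
that theorem is complete. \qed

\subsection{From fractional moments to the free energy}\label{app:limit}

We now assume (d) as well. It implies $Q(HG,HG')=Q(G,G')$ for all
$H\in\cG_N$, and in particular $Q(G,G)=Q_0$. We use Gaussian concentration in the
following form \cite[Theorem 5.5]{BLM13}: if $f$ is $\sigma$-Lipschitz, then
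$\log\E e^{tf(\bz)}\le t\,\E f(\bz)+t^2\sigma^2/2$ for all $t\in\R$.

\begin{lemma}\label{lem:conc}
Suppose $B^\top B=\iota(\bq)$ and $B^\top A=\iota(\bbm)$. Then for all $t\in\R$,
\[\log\E\big[\Lambda_{A\phi}\Lambda_{B\phi}^t\big]
\le t\,\E\big[\Lambda_{A\phi}\log\Lambda_{B\phi}\big]
+\frac{t^2N}2\langle\bq,Q_0\rangle.\]
\end{lemma}

\begin{proof}
Substitute $G_*G$ for $G$ in the Haar integral. By \eqref{eq:lin},
\[\Lambda_{B\phi}(A\phi(G_*)+\bz)=\E_G\exp\Big(\langle B\phi(G_*G),\bz\rangle
+N\langle\bbm,Q(G,\iden)\rangle-\frac N2\langle\bq,Q_0\rangle\Big).\]
The centered Gaussian process $G\mapsto\langle B\phi(G_*G),\bz\rangle$ has
covariance $N\langle\bq,Q(G,G')\rangle$. So the law of the left side is the same
for every $G_*$. The gradient in $\bz$ of its logarithm is an average of vectors
$B\phi(G)$, each of squared norm $N\langle\bq,Q_0\rangle$. The claim follows from
Gaussian concentration and \eqref{eq:shift}.
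\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $Y/\sqrt N=X(G_*)+\bz$, the definitions together with \eqref{eq:shift} and
\eqref{eq:lin} give
\begin{equation}\label{eq:KLform}
\cF_N=\frac1N\E[\Lambda\log\Lambda],\qquad
\Psi_N(\bq)=\frac1N\E[\Lambda_\bq\log\Lambda_\bq]-\frac14\|\bq\|^2.
\end{equation}
By \eqref{eq:shift}, $s\mapsto\log\E\Lambda_a^{1+s}$ is the cumulant generating
function of $\log\Lambda_a(a(G_*)+\bz)$. It is convex, vanishes at $0$, and has
slope $\E[\Lambda_a\log\Lambda_a]$ there. Hence $\cF_N\le\cF_{N,s}$, and as
$s\downarrow0$ we have $\cF_{N,s}\to\cF_N$ and $\Psi_{N,s}(\bq)\to\Psi_N(\bq)$.
Letting $s\downarrow0$ in \eqref{eq:lower} proves the lower bound.

For the upper bound, Lemma \ref{lem:conc} with $A=B=\bq^{1/2}$ and $t=s$ gives
\begin{equation}\label{eq:square}
\Psi_{N,s}(\bq)-\Psi_N(\bq)
\le s\Big(\frac12\langle\bq,Q_0\rangle-\frac14\|\bq\|^2\Big)
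\le\frac s4\|Q_0\|^2\le\frac{sD^2}4.
\end{equation}
Theorem \ref{thm:renyi} with $s=1/(1+u)$ then shows that, for every $u>0$,
\[\cF_N\le\cF_{N,s}\le\sup_\cQ\Psi_N+\frac{D^2}{4u}+\frac{uL}N
+\frac LN+\frac K{4N}+\frac\epsilon2.\]
The infimum of $D^2/(4u)+uL/N$ over $u>0$ is $D\sqrt{L/N}$.
\end{proof}

\subsection{Overlap concentration}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Write $\Psi_*=\sup_\cQ\Psi_N$ and $S=\Lambda(X(G_*)+\bz)$. Let $T\le S$ be the
same integral restricted to those $G$ with
$\dist(Q(G,G_*),\cL_*(\epsilon))^2>\epsilon$. The probability in question is
\[P=\E[T/S]\le\E\big[(T/S)^{s/2}\big]\le\big(\E T^s\,\E S^{-s}\big)^{1/2}.\]

For such $G$, the net point chosen in Appendix \ref{app:upper} lies outside
$\cL_*(\epsilon)$. So $\E T^s$ is bounded by the right side of \eqref{eq:sum},
summed only over $\bbm\in\cM\setminus\cL_*(\epsilon)$. For these $\bbm$,
\eqref{eq:KLform} gives
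\[\frac1N\E[\Lambda_{A\phi}\log\Lambda_{B\phi}]-\frac14\|\bbm\|^2
=\Psi_N(|\bbm|)-\frac1N\KL(p_A\|p_B)\le\Psi_*-\epsilon.\]
Applying Lemma \ref{lem:conc} with $\bq=|\bbm^\top|$ and $t=s$, and completing the
square as in \eqref{eq:square}, we find
\[\log\E T^s\le L+\frac{sK}4+sN\Big(\Psi_*-\frac\epsilon2\Big)+\frac{s^2ND^2}4.\]

Next, \eqref{eq:shift}, \eqref{eq:key}, and Lemma \ref{lem:kahane} with $p=1-s$
give
$\E S^{-s}=\E\Lambda^{1-s}\le e^{s(1-s)(N\|\bq\|^2+K)/4}\,\E\Lambda_\bq^{1-s}$ for
every $\bq\in\cQ$. Applying Lemma \ref{lem:conc} with $A=B=\bq^{1/2}$ and $t=-s$,
completing the square, and optimizing over $\bq$, we find
\[\log\E S^{-s}\le\frac{sK}4-sN\Psi_*+\frac{s^2ND^2}4.\]

Thus $\log P\le L/2+sK/4-sN\epsilon/4+s^2ND^2/4$. Choose
$s=\frac12\min(1,\epsilon/D^2)$, so that the last term is at most $sN\epsilon/8$.
The hypothesis on $\epsilon$ gives $L\le sN\epsilon/10$ and $K\le N\epsilon/20$,
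so the first two terms sum to at most $sN\epsilon/16$. Hence
$\log P\le-sN\epsilon/16$, as claimed.
\end{proof}

\end{document}
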